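\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\HT}[3]{\{#1\}\ #2\ \{#3\}}
\newcommand{\kw}[1]{\mathbf{#1}}
\newcommand{\ITE}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3\ \kw{fi}}
\newcommand{\IT}[2]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{fi}}
\newcommand{\WH}[2]{\kw{while}\ #1\ \kw{do}\ #2\ \kw{od}}
\newcommand{\BL}[1]{\kw{begin}\ \kw{local}\ #1\ \kw{end}}
\newcommand{\CBV}{\textit{CBV}}
\newcommand{\ch}{\mathit{change}}
\newcommand{\var}{\mathit{var}}
\newcommand{\free}{\mathit{free}}
\newcommand{\on}{\mathit{on}}
\newcommand{\off}{\mathit{off}}
\newcommand{\stp}{\mathit{stop}}
\newcommand{\Next}{\mathit{Next}}
\newcommand{\dn}{{\downarrow}}

\title{The size of correctness proofs for call-by-value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Apt and de Boer gave a relatively complete Hoare-like proof system for
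recursive procedures with call-by-value whose proofs have linearly many
steps. We show that the linear bound holds for all provable formulas,
without expressiveness, and we determine how large the proofs are when
their assertions are counted. Over an expressive interpretation, proofs
are as large as first-order definitions of programs, up to constant
factors. Their size is linear over infinite finitely generated
interpretations, is polynomial over a finite one with at least two
elements iff $\mathrm{PSPACE}=\mathrm{EXPTIME}$, and admits no bound in
general. We extend the upper bounds to total correctness.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Hoare's logic \cite{Hoa69} reduces the correctness of a program to
implications between assertions. Cook \cite{Coo78} showed that this
reduction is complete when the interpretation is expressive, and Gorelick
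\cite{Gor75} extended his theorem to recursive procedures called by name.
For call-by-value, Apt and de Boer \cite{AdB19} introduced a proof system
\CBV{} in which each procedure body is verified once. Their main theorem
says that over an expressive interpretation every true partial
correctness formula has a proof with $O(l)$ steps, where $l$ counts the
statements of the program. De Boer and Hiep \cite{dBH21} developed this
result for proofs with contracts.

Three questions remain. First, one step can contain assertions of any
length. Expressiveness supplies them without a bound, so the theorem does
not limit how much has to be written down. Second, the theorem is silent
about interpretations that are not expressive. Third, its extension to
total correctness is posed as a problem in \cite{AdB19}.

The best one could hope for is that the whole proof, assertions included,
has linear size over every expressive interpretation. We prove this for
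the standard model of arithmetic and for many other data types, refute it
in general, and find the bound that holds instead. Below, $n$ is the
length of the correctness formula together with the declarations. The
\emph{width} of a proof is the length of its longest assertion, and its
\emph{size} is the number of its distinct subexpressions.

\begin{itemize}
\item Over \emph{every} interpretation, every provable formula has a
  proof with at most $10l+1$ steps. This includes formulas proved with
  several contracts per procedure (Theorem~\ref{thm:steps}).
\item Over every expressive interpretation, the width and size needed for
  proofs agree, up to constant factors in value and argument, with the
  length and size needed to define the input-output relations of
  programs (Theorem~\ref{thm:size}).
\item Over an infinite, finitely generated, expressive interpretation,
  every true formula has a proof of width and size $O(n)$. This is
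  optimal, and the proof can be computed in polynomial time without an
  oracle (Theorem~\ref{thm:linear}).
\item Over a finite interpretation with at least two elements, proofs of
  polynomial size exist iff $\mathrm{PSPACE}=\mathrm{EXPTIME}$
  (Theorem~\ref{thm:finite}). No function bounds the size over all
  expressive interpretations (Theorem~\ref{thm:unbounded}).
\item The upper bounds for expressive interpretations also hold for total
  correctness, with a well-foundedness side condition. Over Herbrand
  interpretations a first-order premise can replace this condition
  (Theorem~\ref{thm:total}).
\end{itemize}
The results on partial correctness concern \CBV{} itself, with no rule
added.

\subsection{Plan of the paper}

Sections~\ref{sec:syntax}--\ref{sec:system} fix the language, its
semantics and the proof system. Section~\ref{sec:steps} bounds the number
of steps and Section~\ref{sec:size} the size. In
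Section~\ref{sec:classes} we evaluate the size bound for three classes of
interpretations. Section~\ref{sec:total} deals with total correctness,
and Section~\ref{sec:final} with earlier work.

\section{Syntax}\label{sec:syntax}

Let $\mathcal L$ be a first-order language with equality and finitely
many function and relation symbols. Constants are function symbols of
arity $0$. Assertions are formulas of $\mathcal L$, and the conditions $B$
below are quantifier-free. We use the statements of \cite{AdB19}:
\[
\begin{array}{rl}
S::= & \mathit{skip}\mid \bar x:=\bar t\mid P(\bar t)\mid S;\,S\mid
       \ITE{B}{S}{S}\mid\\
     & \WH{B}{S}\mid \BL{\bar x:=\bar t;\,S}.
\end{array}
\]
Statements are syntax trees. We treat $\mathit{skip}$ as the assignment
with empty lists and omit $\kw{else}\ \mathit{skip}$. A \emph{program}
$(D\mid S)$ consists of a main statement $S$ and a finite set $D$ of
declarations $P(\bar u)::S_P$, one for each procedure. Its set of
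variables is $\var(D\mid S)$.

For a block $T\equiv\BL{\bar u:=\bar t;\,T_1}$ let $T^\circ$ be the
statement $\bar u:=\bar t;\,T_1$. We regard $T^\circ$ as the only
immediate substatement of $T$. The \emph{components} of $(D\mid S)$ are
$S$, the bodies $S_P$ and, recursively, the immediate substatements of
components. The number of their occurrences is the quantity
$l=l(D\mid S)$ of \cite{AdB19}.

The set $\ch(D\mid T)$ is $\{\bar x\}$ for an assignment to $\bar x$, and
$\ch(D\mid T^\circ)\setminus\{\bar u\}$ for a block with local variables
$\bar u$. For a call of $P(\bar u)::S_P$ it is
$\ch(D)\setminus\{\bar u\}$. In the other cases it is the union of the
sets of the immediate substatements. Here $\ch(D)$ is the union of the
sets of the bodies, computed with $\emptyset$ for calls. Thus
$\ch(D\mid S_P)\subseteq\ch(D)$.

The \emph{length} $|e|$ of a syntactic object is its number of symbols, a
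variable counting as one symbol. The length of a correctness formula
$\HT{p}{S}{q}$ includes $D$. The \emph{size} $\|e\|$ of an object, or of
a set of objects, is its number of distinct subexpressions, that is, the
number of nodes of its representation as an acyclic graph. Lists are
expressions, built from a head and a tail. As in the rules of \CBV{}, a
quantifier binds a list, so $\exists\bar x:p$ has the two immediate
subexpressions $\bar x$ and $p$. Clearly $\|e\|=O(|e|)$. Bounds on
length and width do not involve any sharing.

We write $\bar x=\bar y$ for a conjunction of equations. A substitution
leaves a subformula untouched if none of the replaced variables is free
in it.

\section{Semantics}\label{sec:semantics}

Fix an interpretation $I$ and declarations $D$. States $\sigma,\tau$ map
variables to elements. We write $B?$ for the identity on the states that
satisfy $B$, and $\rho\rho'$ for the relation $\rho$ followed by $\rho'$.
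From a family $R=(R_T)$ of relations on states, indexed by statements, we
form the family $\widehat R$:
\[
\begin{array}{l@{\qquad}l}
T & \widehat R_T\\ \hline
\bar u:=\bar t & \{(\sigma,\sigma[\bar u:=\sigma(\bar t)])\mid
                 \sigma\mbox{ a state}\}\\
T_1;\,T_2 & R_{T_1}R_{T_2}\\
\ITE{B}{T_1}{T_2} & B?R_{T_1}\cup(\neg B)?R_{T_2}\\
\WH{B}{T_1} & (\neg B)?\cup B?R_{T_1}R_T\\
\BL{\bar u:=\bar t;\,T_1} &
  \{(\sigma,\tau[\bar u:=\sigma(\bar u)])\mid(\sigma,\tau)\in R_{T^\circ}\}\\
P(\bar t),\mbox{ where }P(\bar u)::S_P &
  \{(\sigma,\tau[\bar u:=\sigma(\bar u)])\mid
    (\sigma[\bar u:=\sigma(\bar t)],\tau)\in R_{S_P}\}
\end{array}
\]
The family $R$ is \emph{closed} if $\widehat R_T\subseteq R_T$ for all
$T$. This also makes sense for families indexed by the components of a
program. The \emph{meanings} $M_T$ form the least closed family, which is
the union of the iterates of $R\mapsto\widehat R$ on the empty family.
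This is the semantics of \cite{AdB19}. Its scope is dynamic, and it
agrees with static scope on the clash-free programs defined there.

A relation $\rho$ \emph{satisfies} $(p,q)$ if $\sigma\models p$ and
$(\sigma,\tau)\in\rho$ imply $\tau\models q$. The formula $\HT{p}{T}{q}$
is \emph{true} if $M_T$ satisfies $(p,q)$. We say that $\rho$ \emph{fits}
$T$ if for all $(\sigma,\tau)\in\rho$
\begin{itemize}
\item $\sigma$ and $\tau$ agree outside $\ch(D\mid T)$, and
\item $(\sigma[y:=d],\tau[y:=d])\in\rho$ for all $y\notin\var(D\mid T)$
  and all elements $d$.
\end{itemize}
By inspection of the table, if every $R_T$ fits $T$ then so does every
$\widehat R_T$. Unions of fitting relations fit. Hence $M_T$ fits $T$.

\paragraph{Definability.}
Let $\bar x$ list $\var(D\mid S)$. A \emph{store} is a tuple of values for
$\bar x$. Let $\bar a,\bar b,\bar c$ be disjoint lists of fresh variables
of the same length as $\bar x$. For a list $\bar u$ of variables from
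$\bar x$, the corresponding list from $\bar a$ is $\bar a_{\bar u}$. The
assertion
\[
  p@\bar a\ \equiv\ \exists\bar x:(\bar x=\bar a\wedge p)
\]
says that $p$ holds in the store $\bar a$. An assertion $G$ with free
variables among $\bar a,\bar x$ relates an initial store $\bar a$ to a
final store $\bar x$. It denotes
\[
 [G]=\{(\sigma,\tau)\mid\sigma,\tau\mbox{ agree outside }\bar x
       \mbox{ and }\tau[\bar a:=\sigma(\bar x)]\models G\}.
\]
It \emph{defines the program} if $[G]=M_S$.

The interpretation is \emph{expressive} if all strongest postconditions
are definable. This holds iff all programs are definable. Indeed, the
strongest postcondition of $\bar x=\bar a$ defines the program, and if
$G$ defines the program then $\exists\bar a:(p@\bar a\wedge G)$ defines
the strongest postcondition of $p$.

We write $\langle\bar g\rangle$ for the substructure generated by a tuple
$\bar g$. We call $I$ \emph{finitely generated} if some
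$\langle\bar g\rangle$ is the whole domain, \emph{locally finite} if all
$\langle\bar g\rangle$ are finite, and \emph{Herbrand} if every element
is the value of a closed term.

\paragraph{Procedural form.}
For each component $T$ declare a new parameterless procedure $Q_T$ with
the following body $T^\flat$:
\[
\begin{array}{l@{\qquad}l}
T & T^\flat\\ \hline
\bar u:=\bar t & \bar u:=\bar t\\
T_1;\,T_2 & Q_{T_1}();\,Q_{T_2}()\\
\ITE{B}{T_1}{T_2} & \ITE{B}{Q_{T_1}()}{Q_{T_2}()}\\
\WH{B}{T_1} & \IT{B}{Q_{T_1}();\,Q_T()}\\
\BL{\bar u:=\bar t;\,T_1} & \BL{\bar u:=\bar u;\,Q_{T^\circ}()}\\
P(\bar t),\mbox{ where }P(\bar u)::S_P & \BL{\bar u:=\bar t;\,Q_{S_P}()}
\end{array}
\]
These declarations have total length linear in that of the program. They
spell out the clauses for $\widehat R$, so $Q_T()$ has the meaning $M_T$.

A \emph{configuration} is a pair $(T,s)$ of a component and a store. Its
\emph{children} are the pairs $(T',s')$ such that $Q_T()$, started in
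$s$, directly calls $Q_{T'}()$ in the store $s'$. This gives each
configuration a tree with branching at most two. The tree is finite iff
$T$ terminates from $s$. Otherwise the execution passes through all nodes
of an infinite branch. No configuration occurs twice on a branch of a
finite tree.

\section{Proof system}\label{sec:system}

The system \CBV{} has the usual axioms for $\mathit{skip}$ and parallel
ASSIGNMENT, and the usual COMPOSITION, CONDITIONAL, LOOP and CONSEQUENCE
rules. Any implication true in $I$ may be used in the last one. It has
six further rules.

\medskip\noindent BLOCK and PROCEDURE CALL
\[
\frac{\HT{p}{\bar u:=\bar t;\,T}{q}}{\HT{p}{\BL{\bar u:=\bar t;\,T}}{q}}
\qquad
\frac{\HT{p}{P(\bar u)}{q}}{\HT{p[\bar u:=\bar t]}{P(\bar t)}{q}}
\]
where $\{\bar u\}\cap\free(q)=\emptyset$, and $P(\bar u)::S_P\in D$ in
the second rule.

\medskip\noindent SUBSTITUTION, INVARIANCE and $\exists$-INTRODUCTION
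\[
\frac{\HT{p}{T}{q}}{\HT{p[\bar y:=\bar z]}{T}{q[\bar y:=\bar z]}}
\qquad
\frac{\HT{p}{T}{q}}{\HT{r\wedge p}{T}{r\wedge q}}
\qquad
\frac{\HT{p}{T}{q}}{\HT{\exists\bar w:p}{T}{q}}
\]
where $\bar y$ and $\bar w$ avoid $\var(D\mid T)$, the variables $\bar z$
and $\free(r)$ avoid $\ch(D\mid T)$, and $\bar w$ avoids $\free(q)$.

\medskip\noindent RECURSION
\[
\frac{\Phi\vdash\HT{p}{S}{q}\qquad
      \Phi\vdash\HT{p_P}{S_P}{q_P}\ \mbox{ for all }P}{\HT{p}{S}{q}}
\]
where $\Phi$ has one assumption $\HT{p_P}{P(\bar u)}{q_P}$ for each
declaration $P(\bar u)::S_P$, and $\{\bar u\}\cap\free(q_P)=\emptyset$.

\medskip
A \emph{step} is an application of an axiom or rule. The width and size
of a proof take all its lines into account, including the implications.

We also consider a more liberal system $\CBV^+$. It adds the rules that
combine two formulas about one statement by conjunction or by
disjunction. Its recursion rule can be nested and admits any finite set
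of assumptions about calls. An assumption $\HT{p}{P(\bar t)}{q}$ is
discharged either as in RECURSION or, as in \cite{ABO09}, by deriving
$\HT{p}{\BL{\bar u:=\bar t;\,S_P}}{q}$ from the assumptions.

We call CONSEQUENCE, SUBSTITUTION, INVARIANCE, $\exists$-INTRODUCTION,
conjunction and disjunction the \emph{structural} rules.

\begin{lemma}\label{lem:struct}
Let $\rho$ fit $T$. If $\rho$ satisfies the correctness formulas that are
premises of a structural rule about $T$, then it satisfies the
conclusion.
\end{lemma}
\begin{proof}
Let $(\sigma,\tau)\in\rho$, where $\sigma$ satisfies the precondition of
the conclusion. For SUBSTITUTION put
$\bar d=\sigma(\bar z)=\tau(\bar z)$ and apply the premise to the pair
$(\sigma[\bar y:=\bar d],\tau[\bar y:=\bar d])\in\rho$. For
$\exists$-INTRODUCTION update $\bar w$ in both states by witnesses. For
INVARIANCE note that $\sigma$ and $\tau$ agree on $\free(r)$. The other
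cases are immediate. \qed
\end{proof}

\section{Length of proofs without expressiveness}\label{sec:steps}

A \emph{certificate} for $\HT{p}{S}{q}$ is a family of assertions $G_T$,
one for each component and with free variables among $\bar a,\bar x$,
such that $([G_T])$ is closed and $[G_S]$ satisfies $(p,q)$. A formula
with a certificate is true, since then $M_S\subseteq[G_S]$. By renaming
we assume that $\bar a$ is not bound in any $G_T$, that $\bar b,\bar c$
do not occur in any $G_T$, and that none of these variables occurs in $p$
or $q$.

\begin{theorem}\label{thm:steps}
For every interpretation and every formula $\HT{p}{S}{q}$ the following
are equivalent:
\begin{enumerate}
\item[(i)] it is provable in $\CBV^+$;
\item[(ii)] it has a certificate;
\item[(iii)] it has a proof in \CBV{} with at most $10\,l(D\mid S)+1$
  steps.
\end{enumerate}
\end{theorem}

Over an expressive interpretation the definitions of the relations $M_T$
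form a certificate for every true formula. So the theorem of \cite{AdB19}
is a special case. Since (iii) trivially implies (i), it suffices to
prove Lemmas~\ref{lem:extract} and~\ref{lem:build} below.

Let $\Psi$ be a finite set of formulas about a component $T$. Let
$\bar y$ list $\var(D\mid T)$ and let $\bar w$ list the other free
variables of $\Psi$. The largest relation that fits $T$ and satisfies
$\Psi$ consists of the pairs $(\sigma,\tau)$ that agree outside
$\ch(D\mid T)$ and all of whose variants
$(\sigma[\bar w:=\bar d],\tau[\bar w:=\bar d])$ satisfy $\Psi$. For fresh
$\bar a$ it is therefore denoted by
\begin{equation}\label{eq:largest}
\bigwedge_{x\in\{\bar x\}\setminus\ch(D\mid T)}\!\!\!\! x=\bar a_x\ \ \wedge
\bigwedge_{\{p'\}T\{q'\}\in\Psi}\!\!\forall\bar w:
\bigl((\exists\bar y:\bar y=\bar a_{\bar y}\wedge p')\to q'\bigr).
\end{equation}

\begin{lemma}\label{lem:extract}
A formula proved in $\CBV^+$ has a certificate. Moreover, all correctness
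formulas in its proof, assumptions included, are true.
\end{lemma}
\begin{proof}
For each statement $T$ let $\Psi_T$ be the set of formulas about $T$ that
occur anywhere in the proof. Let $R_T$ be the largest relation that fits
$T$ and satisfies $\Psi_T$. We show that $R$ is closed. Then
$M_T\subseteq R_T$, and the assertions (\ref{eq:largest}) form a
certificate.

As $\widehat R_T$ fits $T$, it suffices to show that it satisfies each
formula in $\Psi_T$. We use induction on the position of this formula in
the proof. The conclusion of a recursion rule repeats an earlier line,
and structural rules are covered by Lemma~\ref{lem:struct}.

Suppose first that $T$ is not a call. For an axiom, $\widehat R_T=M_T$.
For COMPOSITION, CONDITIONAL and BLOCK, the premises are satisfied by $R$
by its definition, so the conclusion is satisfied by $\widehat R_T$. For
LOOP with invariant $p'$, the definition of $R$ gives that $R_{T_1}$
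satisfies $(p'\wedge B,p')$ and $R_T$ satisfies $(p',p'\wedge\neg B)$.
Hence both $(\neg B)?$ and $B?R_{T_1}R_T$ satisfy $(p',p'\wedge\neg B)$.
So $\widehat R_T\subseteq R_T$ for all $T$ other than calls.

Now run the induction for all calls together. Consider an assumption
$\HT{p'}{P(\bar t)}{q'}$. If it is discharged as in RECURSION, then
$\bar t\equiv\bar u$, the relation $R_{S_P}$ satisfies $(p',q')$, and
$\bar u$ is not free in $q'$. So $\widehat R_{P(\bar u)}$ satisfies
$(p',q')$. If it is discharged through the block
$T\equiv\BL{\bar u:=\bar t;\,S_P}$, then the inclusions already proved
for $\bar u:=\bar t$, $T^\circ$ and $T$ give
$\widehat R_{P(\bar t)}\subseteq R_T$, and $R_T$ satisfies $(p',q')$.

Finally consider PROCEDURE CALL. If
$(\sigma,\tau)\in\widehat R_{P(\bar t)}$, then $\widehat R_{P(\bar u)}$
relates $\sigma[\bar u:=\sigma(\bar t)]$ to a state that agrees with
$\tau$ outside $\bar u$. The claim follows from the induction hypothesis
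for the premise. \qed
\end{proof}

For the converse, fix a certificate. We shall derive for each component
the formula
\[
  F_T:\qquad\HT{\bar x=\bar a}{T}{G_T}.
\]

\begin{lemma}[Transfer]\label{lem:transfer}
Suppose that $[G_T]$ satisfies $(\phi,\psi)$ and that $\bar b$ is not
free in $\phi$ or $\psi$. Then $\HT{\phi}{T}{\psi}$ follows from $F_T$ in
five steps.
\end{lemma}
\begin{proof}
We derive in turn
\[
\begin{array}{l@{\quad}l}
\HT{\bar x=\bar b}{T}{G_T[\bar a:=\bar b]} & \mbox{SUBSTITUTION}\\
\HT{\phi@\bar b\wedge\bar x=\bar b}{T}
   {\phi@\bar b\wedge G_T[\bar a:=\bar b]} & \mbox{INVARIANCE}\\
\HT{\phi@\bar b\wedge\bar x=\bar b}{T}{\psi} & \mbox{CONSEQUENCE}\\
\HT{\exists\bar b:(\phi@\bar b\wedge\bar x=\bar b)}{T}{\psi}
   & \exists\mbox{-INTRODUCTION}\\
\HT{\phi}{T}{\psi} & \mbox{CONSEQUENCE.}
\end{array}
\]
For the third line, if $\tau\models\phi@\bar b\wedge G_T[\bar a:=\bar b]$
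then $\sigma=\tau[\bar x:=\tau(\bar b)]$ satisfies $\phi$ and
$(\sigma,\tau)\in[G_T]$. \qed
\end{proof}

Substituting terms into a large assertion would destroy sharing. To avoid
this we use
\[
 \phi^{\bar u}\ \equiv\ \exists\bar c_{\bar u}:\bigl(\bar c_{\bar u}=\bar u
   \wedge\exists\bar u:(\bar u=\bar c_{\bar u}\wedge\phi)\bigr),
\]
where $\bar c$ is not free in $\phi$. This assertion is equivalent to
$\phi$, and the substitution $[\bar u:=\bar t]$ affects only its first
equations.

\begin{lemma}\label{lem:build}
A formula of length $n$ with a certificate $(G_T)$ has a proof in \CBV{}
with at most $10l+1$ steps, of width $O(n+\max_T|G_T|)$ and of size
$O(n+\|(G_T)\|)$.
\end{lemma}
\begin{proof}
For each declaration $P(\bar u)::S_P$ we assume
\[
 \HT{(\bar x=\bar b)^{\bar u}}{P(\bar u)}{q_P},\qquad
 q_P\equiv\exists\bar u:G_{S_P}[\bar a:=\bar b].
\]
We derive $F_T$ by induction on $T$. In each case the required
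implications and the hypotheses of the transfers follow from
$\widehat{[G]}_T\subseteq[G_T]$.

\smallskip\noindent\emph{Assignment $\bar u:=\bar t$.}
Apply the axiom with the postcondition $G_T^{\bar u}$, and then
CONSEQUENCE.

\smallskip\noindent\emph{Composition.}
Transfer gives $\HT{G_{T_1}}{T_2}{G_T}$. Compose it with $F_{T_1}$.

\smallskip\noindent\emph{Conditional.}
Transfer gives $\HT{\bar x=\bar a\wedge B}{T_1}{G_T}$ and
$\HT{\bar x=\bar a\wedge\neg B}{T_2}{G_T}$. Apply CONDITIONAL.

\smallskip\noindent\emph{Loop.}
Put
\[
 J\equiv\forall\bar c:\bigl((\exists\bar a:\bar a=\bar x\wedge G_T@\bar c)
   \to G_T@\bar c\bigr).
\]
This says that every store that $G_T$ reaches from the current store is
also reached from $\bar a$. Clearly $\bar x=\bar a$ implies $J$. Since
$(\neg B)?\subseteq[G_T]$, the assertion $J\wedge\neg B$ implies $G_T$.
Since $B?[G_{T_1}][G_T]\subseteq[G_T]$, the relation $[G_{T_1}]$
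satisfies $(J\wedge B,J)$. Apply transfer, LOOP and CONSEQUENCE.

\smallskip\noindent\emph{Block with local variables $\bar u$.}
Weaken the postcondition of $F_{T^\circ}$ to $\exists\bar u:G_{T^\circ}$.
Apply BLOCK, and then INVARIANCE with $\bar u=\bar a_{\bar u}$. The new
postcondition implies $G_T$, so CONSEQUENCE gives $F_T$.

\smallskip\noindent\emph{Call $P(\bar t)$.}
Let $E\equiv(\bar x=\bar b)^{\bar u}[\bar u:=\bar t]$. It says that
$\bar b$ is the store obtained by executing $\bar u:=\bar t$. PROCEDURE
CALL gives $\HT{E}{P(\bar t)}{q_P}$. Apply INVARIANCE with
$\bar u=\bar a_{\bar u}\wedge E@\bar a$, which is allowed because
$\bar u$ avoids $\ch(D\mid P(\bar t))$. The new postcondition says that
$G_{S_P}$ leads from the updated store $\bar a$ to a store that becomes
the current one when $\bar u$ is restored. So it implies $G_T$, and
CONSEQUENCE gives $\HT{\bar x=\bar a\wedge E}{P(\bar t)}{G_T}$. Now
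$\exists$-INTRODUCTION for $\bar b$ and CONSEQUENCE give $F_T$.

\smallskip
The premise of RECURSION for $P$ follows from $F_{S_P}$ by SUBSTITUTION
and CONSEQUENCE. The premise $\HT{p}{S}{q}$ follows from $F_S$ by
transfer. One application of RECURSION ends the proof.

Each occurrence of a component takes at most five steps in its own case,
and at most five more where $F_T$ is used. This gives $10l+1$ steps.

Each assertion is assembled from a bounded number of formulas $G_T$ or
$G_T[\bar a:=\bar b]$ and of objects of length $O(n)$. This gives the
width. For the size, the substitution $[\bar a:=\bar b]$ is a renaming of
the $G_T$, so it at most doubles their number of subexpressions. The
program, $p$, $q$, the lists $\bar x,\bar a,\bar b,\bar c$ and the
equations between these lists contribute $O(n)$ in total. Beyond that, a
component contributes $O(1)$ nodes, plus $O(1+|\bar u|+|\bar t|)$ if it
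is an assignment, block or call. A declaration contributes
$O(1+|\bar u|)$. These numbers add up to $O(n)$. \qed
\end{proof}

\section{Size of proofs}\label{sec:size}

From now on all interpretations have at least two elements. Let
$\delta_I(n)$ be the least $N\ge n$ such that every program of length at
most $n$ has a definition of length at most $N$. There are finitely many
such programs up to renaming, so $\delta_I$ is finite for expressive $I$.
Let $\omega_I(n)$ be the least $N\ge n$ such that every true formula of
length at most $n$ has a proof in \CBV{} of width at most $N$. Define
$\delta^*_I$ and $\omega^*_I$ in the same way from the sizes of the
definitions and proofs.

\begin{theorem}\label{thm:size}
For every expressive $I$ there is a constant $C$ such that, for all
$n\ge1$:
\begin{enumerate}
\item[(i)] every true formula of length $n$ has a proof with at most
  $10l+1$ steps whose width and size are at most $C\delta_I(Cn)$;
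\item[(ii)] $\omega_I(n)\le C\delta_I(Cn)$ and
  $\delta_I(n)\le C\omega_I(Cn)$;
\item[(iii)] $\omega^*_I(n)\le C\delta^*_I(Cn)$ and
  $\delta^*_I(n)\le C\omega^*_I(Cn)$.
\end{enumerate}
\end{theorem}

\subsection{From definitions to proofs}

\begin{lemma}\label{lem:dispatch}
For each program of length $n$ there is a program of length $O(n)$ with
the following property. From any definition $U$ of it one obtains
assertions $G_T$ with $[G_T]=M_T$ for all components $T$ of the first
program, such that $|G_T|=O(n+|U|)$ and $\|(G_T)\|=O(n+\|U\|)$.
\end{lemma}
\begin{proof}
Let $T_1,\dots,T_m$ be the components and $\bar e=e_0,\dots,e_m$ new
variables. Over the procedural form take the \emph{dispatcher}
\[
\begin{array}{l}
 \bar x:=\bar x;\ \kw{if}\ e_1=e_0\ \kw{then}\ Q_{T_1}()\ \kw{else}\
 \kw{if}\ e_2=e_0\ \kw{then}\ Q_{T_2}()\\
 \qquad\kw{else}\cdots\kw{else}\ Q_{T_m}()\ \kw{fi}\cdots\kw{fi}.
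\end{array}
\]
Let $\mathit{sel}_T(\bar e)$ be the conjunction of the tests and negated
tests that lead to $Q_T$, bracketed to the left. It is satisfiable, since
there are two elements. These conjunctions share their prefixes, so
together they have size $O(n)$.

Rename the variables of $U$ injectively to fresh ones. Let $\bar e'$ and
$\bar z$ then denote the initial values of $\bar e$ and $\bar x$, let
$\bar z'$ denote the final values of $\bar x$, and let $\bar y$ list
these and all other free variables of $U$. Put
\[
 G_T\equiv\exists\bar y:\bigl(\mathit{sel}_T(\bar e')\wedge
     (\bar z=\bar a\wedge\bar z'=\bar x\wedge U)\bigr).
\]
The list $\bar y$ and the second conjunct do not depend on $T$. \qed
\end{proof}

For a true formula these assertions form a certificate. With
Lemma~\ref{lem:build} this proves part (i) of Theorem~\ref{thm:size} and
the first inequalities of (ii) and (iii).

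\subsection{From proofs to definitions}

The assertions of a proof need not be strongest postconditions. We force
one of them to be exact by running a program twice and comparing the
results. The first task is to recover an intermediate assertion in spite
of the structural rules.

\begin{lemma}\label{lem:mid}
Suppose that $\HT{p}{S_1;\,S_2}{q}$ has length $n$ and a proof in \CBV{}
of width $W$ and size $N$. Then $\HT{p}{S_1}{\theta}$ and
$\HT{\theta}{S_2}{q}$ are true for some $\theta$ with $|\theta|=O(n+W)$
and $\|\theta\|=O(n+N)$.
\end{lemma}
\begin{proof}
Trace the last line back through RECURSION and the structural rules, each
of which has one correctness formula as premise in \CBV. We reach an
application of COMPOSITION with premises $\HT{p'}{S_1}{r'}$ and
$\HT{r'}{S_2}{q'}$. Both are true by Lemma~\ref{lem:extract}.

Let $G$ be the assertion (\ref{eq:largest}) for the first premise alone,
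with fresh $\bar a$. Then $M_{S_1}\subseteq[G]$. The relation
$[G]M_{S_2}$ fits $S_1;\,S_2$ and satisfies $(p',q')$. By
Lemma~\ref{lem:struct} it satisfies $(p,q)$. So we can take
$\theta\equiv\exists\bar a:(p@\bar a\wedge G)$. \qed
\end{proof}

We also need an enumeration of generated substructures, which is
essentially due to Urzyczyn \cite{Urz83}.

\begin{lemma}\label{lem:next}
For each list $\bar g=g_1,\dots,g_k$ of variables, $k\ge1$, there is a
procedure $\Next(u)$ that modifies only a variable $\mathit{res}$ and has
the following property. For each value of $\bar g$ there is an
enumeration $d_0=g_1,d_1,\dots$ of $\langle\bar g\rangle$ without
repetitions such that $\Next(d_i)$ terminates with
$\mathit{res}=d_{i+1}$, or with $\mathit{res}=d_i$ if $d_i$ is the last
element.
\end{lemma}
\begin{proof}
Given $d_0,\dots,d_i$, form a list of candidates. It starts with
$g_1,\dots,g_k$. Then, for $j=0,\dots,i$ in turn, come the values of all
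function symbols on all tuples over $d_0,\dots,d_j$, in lexicographic
order. Let $d_{i+1}$ be the first candidate not among $d_0,\dots,d_i$. If
there is none, these elements form $\langle\bar g\rangle$. Each candidate
list extends the previous one, so every candidate is eventually
enumerated. Hence so is all of $\langle\bar g\rangle$.

The call $\Next(d_i)$ generates the candidates and compares them with
$d_0,\dots,d_i$ by a fixed number of nested loops. Each loop moves a
local variable from $g_1$ up to some $d_j$ with $j\le i$. It therefore
calls $\Next$ only on elements before $d_i$, and correctness follows by
induction on $i$. \qed
\end{proof}

The program $z:=g_1;\ \WH{z\ne y}{\Next(z);\,z:=\mathit{res}}$ terminates
iff $y\in\langle\bar g\rangle$. So this relation is definable when $I$ is
expressive.

In what follows a \emph{flag} is a variable that holds the value of one
of two unchanged input variables $\on$ and $\off$. Only runs with
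$\on\ne\off$ matter. A comparison of $\bar x$ with a fixed list can be
placed in one parameterless procedure that sets a flag. As scope is
dynamic, each use of this comparison then costs $O(1)$ symbols.

\begin{lemma}\label{lem:converse}
Assume one of the following.
\begin{enumerate}
\item[(a)] $I$ is locally finite.
\item[(b)] For some $k\ge1$, some $k$-tuple generates an infinite
  substructure, and the relation $y\in\langle g_1,\dots,g_k\rangle$ is
  defined by an assertion $\mathit{In}$.
\end{enumerate}
Then for each program $(D\mid S)$ of length $n$ there is a true formula
of length $O(n)$ such that any proof of it of width $W$ and size $N$
yields a definition of $(D\mid S)$ of length $O(n+W)$ and size $O(n+N)$.
In case (a) the constants do not depend on $I$.
\end{lemma}
\begin{proof}
(a) Take new flags $\stp$ and $f_T$. In the procedural form replace each
body $T^\flat$ by
\[
\begin{array}{l}
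\IT{\bar x=\bar c\wedge f_T=\on}{\stp:=\on};\\
\kw{if}\ \stp=\off\ \kw{then}\\
\qquad\BL{f_T:=f_T;\ \IT{\bar x=\bar c}{f_T:=\on};\ T^\flat}\\
\kw{fi}.
\end{array}
\]
Let $S'$ set these flags to $\off$ and call $Q_S()$. As long as $\stp$ is
off, $S'$ simulates $S$, and $f_T$ is on iff a pending call of $Q_T$ was
started in the store $\bar c$. Hence $\stp$ is set exactly when some
configuration $(T,\bar c)$ recurs on a branch. After that all calls
return at once.

If $S$ terminates, then for every $\bar c$ the statement $S'$ terminates
with the same store and with $\stp=\off$. If $S$ diverges, it follows an
infinite branch whose stores lie in a finite substructure. Some
configuration recurs on this branch, so for a suitable $\bar c$ the
statement $S'$ terminates with $\stp=\on$.

Over the union of the two sets of declarations, the formula
\[
 \HT{\bar x=\bar a}{S;\,(\bar b:=\bar x;\,\bar x:=\bar a;\,S')}
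    {\on\ne\off\to(\stp=\off\wedge\bar x=\bar b)}
\]
is thus true. Take $\theta$ from Lemma~\ref{lem:mid} and let $G$ be its
universal closure over the variables other than $\bar a,\bar x$. If $S$
leads from the store $\bar a$ to $\bar x$, then $\theta$ holds whatever
the other variables are, so $G$ holds. Conversely, let $G$ hold. Choose
$\on\ne\off$, and choose $\bar c$ so that $S'$ terminates from the store
$\bar a$. The postcondition then shows that $S$ terminates from $\bar a$
with the result $\bar x$. So $G$ defines $(D\mid S)$.

(b) Replace each body $T^\flat$ by
\[
 \IT{z\ne y}{\Next(z);\ z:=\mathit{res};\ T^\flat}
\]
and let $S'\equiv z:=g_1;\,Q_S()$. All variables added here are new. If
$\mathit{In}$ holds, $S'$ terminates, because each call either advances
$z$ towards $y$ or returns at once. The final values of $\bar x,z$ depend
only on the initial values of $\bar x,\bar g,y$. If finally $z\ne y$,
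then no call was cut short and $\bar x$ is the result of $S$. If $S$
terminates, this happens whenever $y$ is late enough in the enumeration
of an infinite $\langle\bar g\rangle$.

The formula
\[
 \HT{\mathit{In}\wedge\bar x=\bar a}
    {S';\,(\bar b,z':=\bar x,z;\ \bar x:=\bar a;\ S')}
    {\bar x=\bar b\wedge z=z'}
\]
is true. Take $\theta$ from Lemma~\ref{lem:mid}. It holds after the first
run. In any state satisfying $\mathit{In}\wedge\theta$ the second run
terminates, so $\bar x,z$ are the results of $S'$ on $\bar a,\bar g,y$.
Hence the existential closure of $\mathit{In}\wedge\theta\wedge z\ne y$
over the variables other than $\bar a,\bar x$ defines $(D\mid S)$. \qed
\end{proof}

Every expressive interpretation satisfies (a) or (b). This proves the
remaining inequalities of Theorem~\ref{thm:size}.

A Herbrand interpretation also satisfies (a) or (b), expressive or not:
if it is infinite, take $k=1$ and $\mathit{In}\equiv\kw{true}$. So for
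these interpretations the hypothesis of the completeness theorem is
necessary.

\begin{corollary}\label{cor:nec}
Let $I$ be Herbrand or locally finite. Then \CBV{} proves all formulas
true in $I$ iff $I$ is expressive.
\end{corollary}

\section{Three classes of interpretations}\label{sec:classes}

\subsection{Infinite finitely generated interpretations}

\begin{theorem}\label{thm:linear}
Let $I$ be infinite, finitely generated and expressive. Then
$\delta_I(n)=O(n)$. Every true formula of length $n$ has a proof in
\CBV{} with at most $10l+1$ steps, of width and size $O(n)$, and with
$O(n^2)$ symbols when written out in full. A polynomial-time algorithm
without oracle produces this proof. All four bounds are optimal up to
constant factors.
\end{theorem}
\begin{proof}
Fix $k\ge1$ such that some $k$-tuple generates $I$. The assertion
$\mathit{Gen}(\bar g)\equiv\forall y:\mathit{In}$ defines the generating
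$k$-tuples. Given one, identify the element $d_i$ of
Lemma~\ref{lem:next} with the number $i$.

Programs now have zero, successor, assignment and equality tests, and
they can apply the functions and relations of $I$. So they simulate
register machines \cite{SS63} that use these functions and relations as
oracles, with one parameterless procedure for each instruction. The
simulating program does not depend on the value of $\bar g$.

Fix a computable pairing function, and use it to code lists and syntax
trees. There is one oracle machine that, given the code $\pi$ of a program
and the code $\alpha$ of a store, executes the program and returns the
code $\beta$ of the final store. By expressiveness there are fixed
assertions $\mathit{Succ}$, $\mathit{Pair}$ and
$\mathit{Univ}(\bar g,\pi,\alpha,\beta)$ that define successor, pairing
and this partial function whenever $\mathit{Gen}(\bar g)$ holds.

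Take a program of length $n$. Its syntax tree has $O(n)$ nodes. Its
leaves can be labelled by numbers below $O(n)$ that denote symbols,
variables and procedures. Introduce an existentially quantified variable
for each of these numbers, determined by $g_1$ and a chain of instances
of $\mathit{Succ}$. Introduce another for each inner node, determined by
one instance of $\mathit{Pair}$. This expresses in $O(n)$ symbols that
$\pi$ codes the program. In the same way we express that $\alpha$ codes
$\bar a$ and $\beta$ codes $\bar x$. Call the conjunction
$\mathit{Code}$. Then
\[
 \exists\bar g,\pi,\alpha,\beta:
   (\mathit{Gen}\wedge\mathit{Code}\wedge\mathit{Univ})
\]
defines the program and has length $O(n)$.

Theorem~\ref{thm:size} now gives the bounds on steps, width and size. The
proof has $O(n)$ lines of length $O(n)$. This construction and those of
Lemmas~\ref{lem:dispatch} and~\ref{lem:build} are purely syntactic and
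take polynomial time.

For optimality, consider $x_1:=x_1;\,(x_2:=x_2;\,(\cdots x_m:=x_m))$. A
proof about this statement has a line about each of its $m$ suffixes. So
it has $\Omega(m)$ steps, size $\Omega(m)$ and $\Omega(m^2)$ symbols. The
width is at least the length of the precondition. \qed
\end{proof}

\subsection{Finite interpretations}

\begin{theorem}\label{thm:finite}
For a finite $I$ with at least two elements the following are equivalent:
\begin{enumerate}
\item[(i)] all true formulas have proofs of polynomial width;
\item[(ii)] all true formulas have proofs of polynomial size;
\item[(iii)] $\mathrm{PSPACE}=\mathrm{EXPTIME}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We first record a fact used also in the next theorem. Suppose that for
each $k$ the $k$-generated substructures have bounded cardinality. Then a
given program reaches a bounded number of configurations from any store,
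so its finite trees have bounded height. Its meaning is therefore reached
after finitely many iterations of $R\mapsto\widehat R$, and each
iteration preserves definability. So such an interpretation is
expressive. In particular $I$ is, and (i) implies (ii) by
Theorem~\ref{thm:size}.

Assume (ii). By Theorem~\ref{thm:size}(iii) and
Lemma~\ref{lem:dispatch}, every true formula has a certificate of
polynomial size. Guess one, and check it by running through all relevant
valuations. A formula given as an acyclic graph can be evaluated over $I$
recursively in polynomial space. Since only true formulas have
certificates, truth is in $\mathrm{NPSPACE}=\mathrm{PSPACE}$
\cite{Sav70}.

Truth is also EXPTIME-hard (compare \cite{GY13}). Every language in
EXPTIME is decided by an alternating machine that uses polynomial space
and halts on all branches \cite{CKS81}. A procedure of polynomial length
can take a configuration of this machine as a list of flags passed by
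value, call itself on the successor configurations, and combine the
answers in a flag $\mathit{res}$. The input is accepted iff the initial
call is correct with respect to $\on\ne\off$ and $\mathit{res}=\on$. This
gives (iii).

Assume (iii). Whether a given program leads from one given store to
another is decidable in exponential time, by iterating
$R\mapsto\widehat R$ on stores. So it is decidable in polynomial space.
The construction of Stockmeyer and Meyer \cite{SM73} then gives, for each
program, a quantified Boolean formula of polynomial length that expresses
this relation in terms of the bits of the two stores.

To translate it into $\mathcal L$, existentially quantify variables
$d_1,\dots,d_j$ that list the domain and satisfy the complete diagram of
$I$. Use the equations $a_i=d_h$ and $x_i=d_h$ as the bits of the stores.
Simulate a Boolean variable by an element $y$ and the test $y=d_1$. The
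diagram fixes the listing up to an automorphism, and the meanings of
programs are invariant under automorphisms. So we obtain a definition of
the program. Hence $\delta_I$ is polynomially bounded, and (i) follows.
\qed
\end{proof}

\subsection{Arbitrary expressive interpretations}

\begin{theorem}\label{thm:unbounded}
For every function $h:\mathbb N\to\mathbb N$ there is an expressive
interpretation $I$ of one binary function symbol such that
$\omega_I(n)>h(n)$ and $\omega^*_I(n)>h(n)$ for all sufficiently large
$n$.
\end{theorem}
\begin{proof}
Let $N_2,N_3,\dots$ be positive integers, to be chosen below. For each
$k\ge2$ the domain contains \emph{keys} $\kappa_{k,i}$, where $0\le i<k$,
and two cycles of elements $c_{k,\varepsilon,j}$, where
$\varepsilon\in\{0,1\}$ and $j\in\mathbb Z/2kN_k\mathbb Z$. Put
\[
 f(c_{k,\varepsilon,j},\kappa_{k,j\bmod k})=c_{k,\varepsilon,j+1},
 \qquad f(x,y)=x\mbox{ in all other cases.}
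\]
Consider $m$ generators. No new keys can be generated. A generator on a
cycle with $k\le m$ yields at most $2kN_k$ elements. On a cycle with
$k>m$ it can be advanced at most $m$ times, since any $m+1$ consecutive
moves need distinct keys. So $m$-generated substructures have bounded
cardinality, and $I$ is locally finite and expressive.

Consider the program
\[
 \WH{x\ne y}{x:=f(x,u_0);\ \dots;\ x:=f(x,u_{k-1})}
\]
of length $O(k)$. Let $u_i=\kappa_{k,i}$ and $x=c_{k,0,0}$. The program
terminates for $y=c_{k,0,kN_k}$ and diverges for $y=c_{k,1,kN_k}$.

We claim that for each $R$ and all $N_k$ large enough in terms of $k$ and
$R$, no formula of quantifier rank $R$ over the graph of $f$
distinguishes these two inputs. View the two cycles as a directed graph
$C_k$ with vertices coloured by $j\bmod k$. By Gaifman's locality theorem
\cite{Gai82}, two tuples of $C_k$ satisfy the same formulas of rank $R$
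if their neighbourhoods of a radius depending only on $R$ are isomorphic.
For large $N_k$ this applies to the two pairs $(x,y)$. So the duplicator
wins the $R$-round Ehrenfeucht--Fra\"\i ss\'e game on $C_k$ from these
pairs. Extend this strategy by the identity outside $C_k$. On $C_k$, the
graph of $f$ is determined by colours, edges and equality, and no element
of $C_k$ is a key. So the extended strategy wins on $I$, which proves the
claim.

A formula of size $N$ has quantifier rank at most $N^2+N$ once its nested
terms are eliminated. So by choosing $N_k$ we can make the size of every
definition of this program exceed any prescribed number.
Lemma~\ref{lem:converse}(a) provides a true formula of length at most
$Ck$, with $C$ independent of the $N_k$, whose proofs yield such
definitions. Choose $N_k$ so that these proofs have width and size
greater than $h(n)$ for all $n\le C(k+1)$. \qed
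\end{proof}

\section{Total correctness}\label{sec:total}

In this section $\HT{p}{T}{q}$ is true if $T$ terminates from every state
satisfying $p$, and does so in a state satisfying $q$.

Let $\bar m,\bar r$ be disjoint lists of variables of equal length, and
let $\bar m\prec\bar r$ be an assertion with no other free variables. For
$p$ in which $\bar m$ is not free, put
\[
 p\dn\bar r\ \equiv\ \exists\bar m:\bigl(\bar m\prec\bar r\wedge
      \exists\bar r:(\bar r=\bar m\wedge p)\bigr).
\]
This says that $p$ holds for a smaller value of $\bar r$. The system
\textit{TCBV} is \CBV{} with LOOP and RECURSION replaced by the following
rules. In both, $\prec$ must be well-founded in $I$ and the \emph{rank
variables} $\bar r$ must not occur in the program.

\medskip\noindent TOTAL LOOP
\[
\frac{\HT{p\wedge B}{T}{p\dn\bar r}}
     {\HT{\exists\bar r:p}{\WH{B}{T}}{(\exists\bar r:p)\wedge\neg B}}
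\]
\noindent TOTAL RECURSION
\[
\frac{\Phi_\exists\vdash\HT{p}{S}{q}\qquad
      \Phi_\prec\vdash\HT{p_P}{S_P}{q_P}\ \mbox{ for all }P}{\HT{p}{S}{q}}
\]
Here $\Phi_\exists$ consists of the formulas
$\HT{\exists\bar r:p_P}{P(\bar u)}{q_P}$ and $\Phi_\prec$ of the formulas
$\HT{p_P\dn\bar r}{P(\bar u)}{q_P}$, one for each declaration. Neither
$\bar u$ nor $\bar r$ is free in $q_P$. The subsidiary proofs do not use
this rule. Following \cite{AB90}, the variables $\bar r$ are
\emph{frozen} in the proofs from $\Phi_\prec$: they do not occur in
statements, are not replaced by SUBSTITUTION or bound by
$\exists$-INTRODUCTION, and are not rank variables of TOTAL LOOP.

\medskip
The system $\textit{TCBV}_{\!1}$ has only first-order conditions. In
place of well-foundedness it requires, as a premise true in $I$, a
sentence of one of the following two forms.
\begin{description}
\item[(W1)] The conjunction, over all function symbols $f$, of the
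  universal closures of
  \[
    w\prec y\ \wedge\ y\prec f(x_1,\dots,x_j)\ \to\
    w\prec x_1\vee\dots\vee w\prec x_j .
  \]
  Here ranks are single elements, and for a constant the disjunction is
  false.
\item[(W2)] For some number $j$: the relation $\prec$ is irreflexive and
  transitive, and there are at most $j$ elements.
\end{description}

\begin{theorem}\label{thm:total}
\begin{enumerate}
\item[(i)] \textit{TCBV} is sound for every interpretation. If $I$ is
  expressive and has at least two elements, every true formula of length
  $n$ has a proof with $O(l)$ steps and of width and size
  $O(\delta_I(Cn))$, for a constant $C$.
\item[(ii)] The same holds for $\textit{TCBV}_{\!1}$ over Herbrand
  interpretations.
\end{enumerate}
In particular, width and size are $O(n)$ over infinite, finitely
generated, expressive interpretations, which in (ii) must be Herbrand.
\end{theorem}

\begin{proof}
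\emph{Soundness.}
The rules retained from \CBV{} are sound for total correctness. For TOTAL
LOOP, show by well-founded induction on $\sigma(\bar r)$ that from a
state $\sigma\models p$ the loop terminates in a state satisfying the
postcondition. After one iteration $p$ holds for a smaller value of
$\bar r$. Giving $\bar r$ that value affects neither the execution nor
the postcondition.

For TOTAL RECURSION call a formula \emph{$\nu$-true} if it is true for
the initial states in which $\bar r$ has the value $\nu$. The soundness
arguments for the other rules never alter frozen variables, so the proofs
from $\Phi_\prec$ preserve $\nu$-truth. We show by well-founded induction
on $\nu$ that all formulas $\HT{p_P}{P(\bar u)}{q_P}$ are $\nu$-true. The
variables $\bar r$ occur neither in $D$ nor free in $q_P$. So the
induction hypothesis makes $\Phi_\prec$ $\nu$-true. Then each
$\HT{p_P}{S_P}{q_P}$ is $\nu$-true, and so is the formula for the call,
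as $\bar u$ is not free in $q_P$. It follows that $\Phi_\exists$ is true,
and hence so is the conclusion.

Clearly (W2) implies well-foundedness. Assume (W1). By induction on
closed terms, no infinite descending chain starts at the value of such a
term. Indeed, a chain $f(\bar x)\succ y\succ w\succ\cdots$ yields a chain
$x_i\succ w\succ\cdots$. So (W1) implies well-foundedness in a Herbrand
interpretation.

\medskip\noindent\emph{Proofs from rankings.}
Take the assertions $G_T$ of Lemma~\ref{lem:dispatch}, so that
$[G_T]=M_T$. A \emph{ranking} consists of a well-founded $\prec$ and
assertions $H_T(\bar r,\bar x)$, not containing $\bar a,\bar b,\bar c$,
such that:
\begin{description}
\item[(H1)] if $T$ terminates from $s$, then $H_T(\nu,s)$ for some $\nu$;
\item[(H2)] if $H_T(\nu,s)$ and $(T',s')$ is a child of $(T,s)$, then
  $H_{T'}(\nu,s')$, and also $H_{T'}(\mu,s')$ for some $\mu\prec\nu$.
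\end{description}
Given a ranking, put $p_P\equiv\bar x=\bar b\wedge H_{S_P}$ and keep
$q_P$ as in Lemma~\ref{lem:build}. From $\Phi_\prec$ we derive
\[
 F'_T:\qquad\HT{\bar x=\bar a\wedge H_T}{T}{G_T}.
\]
The five steps of Lemma~\ref{lem:transfer} apply to $F'_T$, with $H_T$ as
an extra conjunct of the preconditions, provided that $\phi$ implies
$H_T$. The cases of Lemma~\ref{lem:build} change as follows.

For an assignment, conditional or block, add $H_T$ to the precondition.
By (H2) it implies the assertion $H_{T'}$ of the substatement $T'$ that
is executed. For a composition, two transfers give
\[
 \HT{\bar x=\bar a\wedge H_T}{T_1}{G_{T_1}\wedge H_{T_2}},\qquad
 \HT{G_{T_1}\wedge H_{T_2}}{T_2}{G_T}.
\]
The first is justified by (H2) and $[G_{T_1}]=M_{T_1}$.

For a loop take a second list $\bar r'$ of rank variables and put
\[
 K\equiv J\wedge H_T\wedge\exists\bar r:(\bar r=\bar r'\wedge H_T).
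\]
If $B$ holds in $s$ and $T_1$ leads from $s$ to $s'$, then $(T,s')$ is a
child of $(T,s)$. So (H2) and transfer give
$\HT{K\wedge B}{T_1}{K\dn\bar r'}$. Apply TOTAL LOOP with $\bar r'$.
Since $\bar x=\bar a\wedge H_T$ implies $\exists\bar r':K$, CONSEQUENCE
gives $F'_T$.

For a call $T\equiv P(\bar t)$, rewrite the precondition of the
assumption as $(p_P\dn\bar r)^{\bar u}$ and apply PROCEDURE CALL. By
(H2), the assertion $E\wedge H_T$ implies the resulting precondition.
Continue from $\HT{E\wedge H_T}{P(\bar t)}{q_P}$ as in
Lemma~\ref{lem:build}.

These derivations respect the freezing of $\bar r$. The premise for the
body of $P$ follows from $F'_{S_P}$ by SUBSTITUTION and CONSEQUENCE. The
formulas $\Phi_\prec$ follow from $\Phi_\exists$ by CONSEQUENCE, so
$F'_S$ is derivable from $\Phi_\exists$. If $\HT{p}{S}{q}$ is true,
transfer gives $\HT{p\wedge H_S}{S}{q}$. Now apply
$\exists$-INTRODUCTION to $\bar r$, which is not frozen here, and use
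(H1) to obtain $\HT{p}{S}{q}$.

The proof has $O(l)$ steps. The count in Lemma~\ref{lem:build} applies,
with $\prec$ and the $H_T$ added to the $G_T$. It remains to find
rankings whose assertions have length and joint size $O(\delta_I(Cn))$.

\medskip\noindent\emph{A ranking for (i).}
A rank consists of values for the variables $\bar e$ of the dispatcher
and a store. It names the configuration formed by the selected component
and this store. Write $\mu\preceq\nu$ if the tree of $\nu$ is finite and
contains the configuration named by $\mu$.

A program of length $O(n)$ with inputs $\mu,\nu$ recognizes this
relation. It clears flags $f_T$ and runs the configuration $\nu$ through
the dispatcher. On entry, each $Q_T$ sets $f_T$ if the current store is
that of $\mu$. Finally a chain of conditionals outputs the flag of the
component selected by $\mu$. So $\preceq$ has a definition of length
$O(\delta_I(Cn))$.

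Let $\mu\prec\nu$ mean that $\mu\preceq\nu$ and not $\nu\preceq\mu$. This
relation is irreflexive and transitive. It is well-founded because it
decreases the height of the tree. Let $H_T(\nu,s)$ say that some
$\mu\preceq\nu$ names $(T,s)$. As in Lemma~\ref{lem:dispatch}, these
assertions differ only in the conjunct $\mathit{sel}_T$. For (H1) let
$\nu$ name $(T,s)$. For (H2) let $\mu$ name the child, whose tree is
lower than that of $\nu$. This proves (i).

\medskip\noindent\emph{A ranking for (ii).}
If $I$ is finite, the preceding ranking satisfies (W2). Let $I$ be
infinite and Herbrand. Let $\mathit{ht}(d)$ be the least depth of a
closed term with value $d$, constants having depth $0$. Only finitely
many elements have a given height, so heights are unbounded. If height
$j+1$ occurs then so does height $j$.

Put $\mu\prec\nu$ iff $\mathit{ht}(\mu)<\mathit{ht}(\nu)$. This satisfies
(W1), because $\mathit{ht}(f(\bar x))\le1+\max_i\mathit{ht}(x_i)$ and the
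values of constants have height $0$. Let $H_T(\nu,s)$ say that the tree
of $(T,s)$ has at most $\mathit{ht}(\nu)$ levels. Then (H1) and (H2)
hold.

Heights are computable with the functions of $I$ as oracles. By the
simulation in the proof of Theorem~\ref{thm:linear}, the relation $\prec$
is defined by a fixed assertion, and a fixed procedure maps each element
of positive height to one whose height is smaller by one. Add an input
variable $z$ to the dispatcher, and let it first clear a flag $\stp$. If
$z$ is the value of a constant, $Q_T$ sets $\stp$ and returns. Otherwise
it executes $T^\flat$ with a local copy of $z$ whose height is smaller by
one. This program has length $O(n)$ and always terminates. It leaves
$\stp$ off iff $H_T(z,\bar x)$ held initially for the selected $T$. The
construction of Lemma~\ref{lem:dispatch} turns its definition into the
required assertions $H_T$. \qed
\end{proof}

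\section{Final remarks}\label{sec:final}

\subsection{Related work}

The system \CBV{} and the linear bound on steps over expressive
interpretations are due to Apt and de Boer \cite{AdB19}, and were taken
further by de Boer and Hiep \cite{dBH21}. To our knowledge, the size of
the assertions in these proofs has not been bounded before. Work on
compact verification conditions, such as \cite{FS01}, starts from
invariants and contracts that are given.

Lemma~\ref{lem:transfer} is a form of Gorelick's argument with most
general formulas \cite{Gor75}. The assertion (\ref{eq:largest}) is in the
spirit of Olderog's analysis of adaptation \cite{Old83}, and certificates
are definable solutions of the Horn clauses used in automatic
verification \cite{BGMR15}. For programs without procedures, Leivant
\cite{Lei26} characterizes provability without expressiveness by
second-order logic with first-order comprehension. He too forms
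conjunctions over the predicates that occur in a proof.

The connection between expressiveness and definable arithmetic goes back
to Lipton \cite{Lip77}, and for Herbrand interpretations to Urzyczyn
\cite{Urz83}. Theorem~\ref{thm:linear} uses it quantitatively. Bergstra
and Tucker \cite{BT82} showed for while programs that completeness does
not imply expressiveness in general, but does so for computable
structures with an enumeration. Corollary~\ref{cor:nec} is a result of
the same kind, without a computability assumption.

Our rules for total correctness adapt Harel's loop rule \cite{Har79} and
the recursion rule of America and de Boer \cite{AB90}, who treat
procedures without parameters over interpretations with standard
arithmetic. Nipkow \cite{Nip02} uses well-founded relations with semantic
assertions. Clarke, German and Halpern \cite{CGH83} showed that
termination formulas over expressive Herbrand interpretations can be
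enumerated uniformly from the first-order theory.
Theorem~\ref{thm:total}(ii) achieves this by syntax-directed rules, with
bounds on the proofs. Some restriction is necessary there, as Grabowski
\cite{Gra85} showed that no system with only a first-order oracle is
sound and complete for total correctness over all expressive
interpretations.

\subsection{Summary of our approach}

Proofs and certificates can be converted into each other, which gives the
bound on steps without expressiveness. One program of linear length
executes all components, so one definition supplies the whole
certificate. Equations take the place of substitutions, so this
definition is stored only once. Conversely, running a program twice
forces a proof to contain enough information to define it.

\subsection{Conclusions}

For partial correctness the size of proofs in \CBV{} is determined, up to
constant factors, over every expressive interpretation. As usual for
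relative completeness, the implications are counted as lines but are not
themselves proved. The assertions in Theorem~\ref{thm:linear} are short
because they code the program, and we make no claim that they are
readable.

The upper bounds cover clash-free programs, and hence static scope. The
programs built in Lemma~\ref{lem:converse} use dynamic scope, and we have
not examined whether the same lower bounds hold for clash-free programs.
It would also be interesting to know whether Theorem~\ref{thm:linear}
extends to procedures passed as parameters.

\end{document}
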